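\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Reading the $Z_2$ index of interacting cold atoms from their total density in a one-dimensional optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact St\v{r}eda formula for the $Z_2$ index of a two-component Fermi gas in a state-dependent bichromatic lattice. The index equals, modulo two, half the slope of the total density with respect to the ratio of the lattice wave numbers. The formula allows spin mixing, short-range interactions and disorder of any strength, provided that the system is gapped for all positions of the secondary lattices. It needs neither spin-resolved detection nor a connection to a spin-conserving limit. In clean lattices whose ratio is irrational or has an even denominator, a single density already fixes the index. We bound the error made when the index is read from individual images, and we extend the formula to the two-dimensional Hofstadter-Hubbard model on a cylinder.
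\end{abstract}

\maketitle

The Hall conductance of a two-dimensional insulator is a Chern number \cite{TKNN}, which St\v{r}eda's formula identifies with the derivative of the particle density with respect to the magnetic flux \cite{Streda}. Time-reversal invariant insulators are classified by a $Z_2$ index $\nu$, which signals the quantum spin Hall (QSH) phase \cite{KM} and, in one dimension, the $Z_2$ pump of Fu and Kane \cite{FK}. When one spin component is conserved, $\nu$ is the parity of a spin Chern number, which obeys a St\v{r}eda formula of its own \cite{MM}. The index survives when the two components are mixed, but the spin response is then not quantized in general.

Density measurements are natural probes of topology in cold gases \cite{UZO}, where St\v{r}eda's formula has been applied to a strongly correlated state \cite{Leonard}. Charge pumps \cite{Pumps} and a spin pump \cite{Schweizer} have been realized in optical superlattices. A time-reversal invariant Hofstadter model with tunable spin mixing has also been proposed \cite{Goldman} and studied with Hubbard interactions \cite{Cocks}.

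Mei \emph{et al.} \cite{Mei} reduced this model to a 1D bichromatic lattice, and proposed to obtain $\nu$ from spin-resolved densities at two values of the wave-number ratio $\beta$. Their derivation concerns free atoms with decoupled spins, and reaches finite spin mixing by continuity. Later work gave an interferometric measurement of $\nu$ for free atoms \cite{Grusdt}, and many-body definitions based on partial time reversal \cite{Shiozaki} or flux insertion \cite{BBR}. For interacting charge pumps, density responses have been related to the transported charge \cite{LocalStreda}. The closest result on the $Z_2$ index is due to Wu, Ho and Lu \cite{WHL}: a symmetric non-degenerate insulator with flux $\pi$ and an odd number of fermions per cell is a QSH insulator. That constraint relies on an exact magnetic translation symmetry, which disordered and incommensurate lattices lack.

In this paper, we prove that the total density $\rho$ in the lattice of Ref.~\cite{Mei} determines the index,
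\begin{equation}
\nu=\frac12\,\frac{\partial\rho}{\partial\beta}\pmod 2 ,\label{main}
\end{equation}
for arbitrary spin mixing, interactions and disorder, under a gap condition stated below. We first define $\nu$ for the many-body system. We then show that it is the parity of the charge pumped when only one of the two state-dependent lattices slides, and we relate this charge to the density. Finally, we discuss detection and the constraints on phase transitions.

We consider spin-1/2 fermions on an infinite chain, with
\begin{align}
H&=H_0+\sum_m W_m(2\pi\beta m+\theta_\up,\,2\pi\beta m+\theta_\dn),\label{model}\\
H_0&=t\sum_m\big(c^\dagger_{m+1}e^{2\pi i\gamma\sigma_x}c_m+\text{h.c.}\big)\notag\\
&\quad+\sum_m\big[(v_m-\mu)n_m+Un_{m\up}n_{m\dn}\big],\label{H0}
\end{align}
where $W_m(x,y)=\Lambda(n_{m\up}\cos x+n_{m\dn}\cos y)$, $n_m=n_{m\up}+n_{m\dn}$ and $t>0$. We write $\theta_{\up,\dn}=\theta\pm\phi$. The laser phase $\phi$ moves the secondary lattices in opposite directions and drives the $Z_2$ pump, while $\theta$ shifts them together. The model of Ref.~\cite{Mei} has $\theta=U=0$ and $v_m=\lambda_{\text{stag}}(-1)^m$.

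Time reversal is the antilinear map $\tau$ with $\tau(c_\up)=c_\dn$ and $\tau(c_\dn)=-c_\up$. It leaves $H_0$ invariant, and
\begin{equation}
\tau\big(W_m(x,y)\big)=W_m(y,x).\label{swap}
\end{equation}
Apart from this symmetry, our derivation uses two properties of $H$. Its terms conserve the atom number and have bounded range and strength. The onsite operator $W_m$ has the same form on every site, and is continuous and $2\pi$-periodic in each argument separately. Sites with several spin-1/2 orbitals are therefore allowed.

A state $\langle\cdot\rangle$ is a ground state with gap $\Delta>0$ if
\begin{equation}
\langle A^\dagger[H,A]\rangle\ge\Delta\big(\langle A^\dagger A\rangle-|\langle A\rangle|^2\big)\label{gap}
\end{equation}
for all local operators $A$. Equivalently, it is represented by a vector $\Omega$ in a Hilbert space on which the local operators act irreducibly, $H\Omega=0$, and $H\ge\Delta$ on the complement of $\Omega$ \cite{Matsui}. We denote by $\mathcal G$ the set of such states, for fixed $\Delta$ and fixed bounds on range and strength. Continuity on $\mathcal G$ refers to the convergence of local expectation values.

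Let $v$ run over a compact, translation invariant set of potentials. This set may consist of the translates of a periodic potential, or of all realizations of a bounded disorder. Let $\beta$ run over a compact interval $J$, possibly a single point. \emph{We assume that for all $(v,\beta,\theta_\up,\theta_\dn)$ there is a ground state with gap $\Delta$, which is continuous in these parameters and transforms like $H$ under translations and time reversal.} If the ground state is unique, only the gap is an assumption, since limits of ground states are ground states.

For free atoms, the assumption holds when $\mu$ lies in a gap for all these parameters. If $v$ is periodic and $\beta$ is irrational, it suffices to check the cycle of $\phi$ at $\theta=0$, because translations shift $\theta$ by a dense set of angles. Such gaps persist under small changes of $\beta$ \cite{AMS} and under weak interactions \cite{Stability}.

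Let us construct the polarization of a state in $\mathcal G$. For $F=\sum_m f_mn_m$, with $f$ real and finitely supported, Eq.~\eqref{gap} gives $\Delta\,\mathrm{Var}F\le\frac12\langle[F,[H,F]]\rangle$. Each term of $H$ conserves the atom number, so only differences of $f$ enter the commutators, and
\begin{equation}
\mathrm{Var}F\le\frac K\Delta\sum_m(f_{m+1}-f_m)^2 .\label{var}
\end{equation}
The constant $K$ is uniform on $\mathcal G$. For Eqs.~\eqref{model}-\eqref{H0} one can take $K=t$, since the hopping on a bond has norm $2t$. A wide triangular profile $f$ makes the variance arbitrarily small, so the state is invariant under global phase rotations.

The charge fluctuation to the right of site $m$ is regularized as
\begin{equation}
X_m^w=\sum_{j=1}^{w}\Big(1-\frac jw\Big)\big(n_{m+j}-\langle n_{m+j}\rangle\big).
\end{equation}
These operators commute, and Eq.~\eqref{var} gives $\|(X^w_m-X^{w'}_m)\Omega\|^2\le K/(\Delta w)$ for $w'>w$. Hence $e^{iuX^w_m}\Omega$ converges as $w\to\infty$. For local $A$, the operator $e^{iuX^w_m}Ae^{-iuX^w_m}$ converges in norm. Both limits are uniform on $\mathcal G$ and for bounded $u$. Thus $e^{iuX_m^w}$ converges strongly to a unitary group $e^{iuX_m}$, which rotates the phase of all atoms beyond $m$. Moreover $\langle X_m\rangle=0$, and $\langle A^\dagger e^{iuX_m}A\rangle$ is continuous on $\mathcal G$.

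The unitary $e^{2\pi iX_m}$ commutes with all local operators, so it is a number,
\begin{equation}
e^{2\pi iX_m}=e^{-2\pi iP_m}.
\end{equation}
This defines the many-body polarization $P_m$ modulo 1, whose change measures the charge transported to the right across the cut (cf.\ Refs.~\cite{Resta,Tasaki}). It is continuous on $\mathcal G$. It is also unchanged when the state is time reversed, since it depends only on the statistics of the $n_j$. By Eq.~\eqref{var}, $X_{m-1}-X_m=n_m-\langle n_m\rangle$, and therefore
\begin{equation}
P_{m-1}-P_m=\langle n_m\rangle\pmod 1 .\label{step}
\end{equation}

We can now map the system to a spin chain. Choose real $P_m$ that satisfy Eq.~\eqref{step} exactly, and set $\Gamma_m=e^{i\pi(X_m+P_m)}$, so that $\Gamma_m^2=1$. The Jordan-Wigner operators $c_m\Gamma_m$ commute on different sites. On the sites beyond a cut, they generate the same weakly closed algebra as the fermions. By irreducibility, $\Gamma_mH\Gamma_m=H+V+\epsilon$, where $\epsilon$ is a number and the local operator $V$ reverses the terms that move an odd charge across the cut. A second conjugation gives $\epsilon=0$, because $\Gamma_mV\Gamma_m=-V$. The commutator of $H$ with the string is thus the formal one, and $\Omega$ is a gapped ground state of a finite-range spin chain.

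Two theorems hold for such a state, without translation invariance. (A) The entropies of finite intervals are bounded. The Hilbert space factorizes at each cut as $\mathcal H_{\le m}\otimes\mathcal H_{>m}$, and the spins on either side generate all bounded operators on their factor \cite{Hastings,Matsui,Ukai}. (B) Operators of unit norm on a left and a right half-line, a distance $d$ apart, have connected correlations $O(e^{-d/\xi})$. The constants depend only on the gap, range and strength \cite{Clustering}.

If the state is time-reversal invariant, (A) implies that $\tau$ is implemented on $\mathcal H_{>m}$ by an antiunitary $\Theta_m$. This operator is unique up to a phase, which drops out of $\Theta_m^2$. Both $\Theta_m^2$ and $e^{i\pi X_m}$ implement fermion parity, so
\begin{equation}
\Theta_m^2=e^{i\pi(X_m+\mathcal P_m)}\label{kramers}
\end{equation}
for a number $\mathcal P_m$ defined \emph{modulo 2}. We call it the Kramers polarization. This phase appears in the Schmidt-state arguments of Refs.~\cite{WPVZ,WHL}, and its construction on a half-line follows Ogata \cite{Ogata}.

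Since $\Theta_m$ is antilinear and commutes with $X_m$ and $\Theta_m^2$, the right side of Eq.~\eqref{kramers} equals its inverse. Hence $\mathcal P_m=P_m$ modulo 1. The eigenvalues $\pm1$ of $\Theta_m^2$ both occur, so $X_m$ has a unit eigenvector $\psi$ with $\Theta_m\psi=\psi$. Adding an empty site $m$ to $\psi$ gives a time-reversal invariant pure state, on which $\Theta_{m-1}^2=1$. This fixes the phase in $\Theta_{m-1}^2=(-1)^{n_m}\Theta_m^2$, and we obtain
\begin{equation}
\mathcal P_{m-1}-\mathcal P_m=\langle n_m\rangle\pmod 2 .\label{step2}
\end{equation}
Furthermore, \emph{$\mathcal P_m$ is continuous on the time-reversal invariant states of $\mathcal G$.} We prove this at the end of the paper.

The pump is time-reversal invariant at $\phi=0$ and $\phi=\pi$. We follow the polarization between these points by a continuous real function $\tilde P_m(\phi)$, starting from $\tilde P_m(0)=\mathcal P_m(0)$ modulo 2, and define
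\begin{equation}
\nu=\tilde P_m(\pi)-\mathcal P_m(\pi)\pmod 2 .\label{nu}
\end{equation}
This integer is independent of $m$, by Eqs.~\eqref{step} and \eqref{step2}, and is constant under continuous deformations of the pump. When $\nu=1$, half a cycle exchanges Kramers singlets and doublets in each charge sector of the half-chain. This is the defining property of the pump of Ref.~\cite{FK}.

For free atoms, Eq.~\eqref{nu} is the usual index. Let $\zeta_j$ be the eigenvalues of the Fermi projector restricted to the sites beyond $m$, and let $[\zeta]=1$ for $\zeta>1/2$ and $[\zeta]=0$ otherwise. The gap ensures that $\sum_j\zeta_j(1-\zeta_j)<\infty$. Thus $\mathcal H_{>m}$ is the Fock space built on the state with occupations $[\zeta_j]$, in which $X_m=\sum_j([\zeta_j]-\zeta_j)$. At $\phi=0,\pi$, this reference state is time-reversal invariant and has $\Theta_m^2=1$. Consequently, $\sum_j(\zeta_j-[\zeta_j])$ gives both $P_m$ and $\mathcal P_m$. This sum jumps by one whenever an eigenvalue crosses $1/2$. So $\nu$ is the parity of the number of crossings in half a cycle, which is the entanglement-spectrum form of the Kane-Mele index \cite{AHB}.

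The index also governs the edges of the interacting system, when the bulk ground states are unique. Terminate the chain at $m=1$, with any local number-conserving boundary terms that are continuous in $\phi$ and respect $\tau$ at $\phi=0,\pi$. Suppose that this half-chain has a unique ground state with a uniform gap for $0\le\phi\le\pi$. Complete it with decoupled empty sites of positive energy. Then $X_0\Omega=0$ and the state on $\mathcal H_{>0}$ is pure, so $P_0=\mathcal P_0=0$ and its index vanishes. Now move the origin away from the edge, along a sequence of sites on which the shifted $v$ and $\theta$ converge. By uniqueness, the half-chain and bulk families tend to the same limit, uniformly in $\phi$, so their indices agree. Therefore, if $\nu=1$, no such boundary keeps the system uniquely gapped throughout the cycle.

We now turn to the main result. Fix $v$, and choose continuous real representatives $\tilde P_m(\beta,\theta_\up,\theta_\dn)$ on $J\times\mathbb R^2$ that satisfy Eq.~\eqref{step} exactly. Sliding the spin-up lattice by one period returns the state to itself, so
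\begin{equation}
\tilde P_m(\beta,\theta_\up+2\pi,\theta_\dn)=\tilde P_m(\beta,\theta_\up,\theta_\dn)-C,\label{C}
\end{equation}
with an integer $C$ that is independent of $m$, $\beta$ and the phases. This is the Thouless charge \cite{Thouless} pumped to the left. It counts atoms of both spins and needs no spin conservation. Let $N_L$ be the mean number of atoms in a given window of $L$ sites. \emph{Then}
\begin{equation}
\nu=C\pmod 2,\label{parity}
\end{equation}
\emph{and for any $\beta,\beta'$ in $J$,}
\begin{equation}
\big|N_L(\beta')-N_L(\beta)-2C(\beta'-\beta)L\big|\le2\kappa .\label{streda}
\end{equation}
\emph{The constant $\kappa$ is independent of the window and of the phases, which may differ in the two measurements. If $H_0$ has period $\ell$, there is also an integer $s$ such that}
\begin{equation}
\rho=\lim_{L\to\infty}\frac{N_L}{L}=\frac{2s}{\ell}+2C\beta .\label{label}
\end{equation}
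Equations \eqref{parity} and \eqref{streda} are the precise form of Eq.~\eqref{main}.

To prove Eq.~\eqref{parity}, observe that by Eq.~\eqref{swap} the whole diagonal $\theta_\up=\theta_\dn$ is time-reversal invariant. We normalize $\tilde P_0=\mathcal P_0$ modulo 2 at one of its points. Continuity and Eq.~\eqref{step2} extend this equality to all $m$, all $\beta$ and the entire diagonal. Next, omitting the argument $\beta$, the difference $\tilde P_m(x,y)-\tilde P_m(y,x)$ is an integer, because the two states are related by time reversal. It is continuous and vanishes at $x=y$, so it vanishes everywhere. Equation \eqref{C} therefore holds for $\theta_\dn$ with the same $C$.

The half cycle runs from $(\theta,\theta)$ to $(\theta+\pi,\theta-\pi)$. Its endpoint is the same physical state as the diagonal point $(\theta+\pi,\theta+\pi)$, and
\begin{align}
\tilde P_m(\theta+\pi,\theta-\pi)&=\tilde P_m(\theta+\pi,\theta+\pi)+C\notag\\
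&=\mathcal P_m(\phi=\pi)+C\pmod 2 .
\end{align}
Comparison with Eq.~\eqref{nu} gives Eq.~\eqref{parity}. For Bloch bands, closing half a cycle by a time-reversal invariant path is the construction of Moore and Balents \cite{MB}, and related Chern numbers arise from spin-dependent boundary twists \cite{Sheng,FK}. In the bichromatic lattice, the closing path is a rigid shift of the secondary lattices. Translations produce such shifts, and this is why the density can detect $\nu$.

To prove Eq.~\eqref{streda}, we introduce
\begin{equation}
u_m=\tilde P_m+\frac{C}{2\pi}(\theta_\up+\theta_\dn)+2C\beta m ,
\end{equation}
which is periodic in both phases. Summing Eq.~\eqref{step} over the sites $m+1,\dots,m+L$ gives
\begin{equation}
N_L=2C\beta L+u_m-u_{m+L}.\label{count}
\end{equation}
In terms of the local phases $\theta'_{\up,\dn}=\theta_{\up,\dn}+2\pi\beta m$, one has $u_m=\tilde P_m+C(\theta'_\up+\theta'_\dn)/2\pi$. By translation covariance, $\tilde P_m$ is a continuous representative of $P_0(\beta,\theta'_\up,\theta'_\dn)$ for the potential shifted by $m$ sites. The function $e^{2\pi iP_0}$ is uniformly continuous on the compact set of all parameters, including $v$. Hence the oscillation of $u_m$ over $\beta\in J$ and $\theta'_{\up,\dn}\in[0,2\pi]$ is bounded by a constant $\kappa$ independent of $m$. By periodicity, the bound holds for all phases. Subtracting Eq.~\eqref{count} at two parameter values yields Eq.~\eqref{streda}.

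If $H_0$ has period $\ell$, covariance shows that
\begin{equation}
\tilde P_{m+\ell}(\theta_\up,\theta_\dn)-\tilde P_m(\theta_\up+2\pi\beta\ell,\theta_\dn+2\pi\beta\ell)
\end{equation}
is an integer. It is constant by continuity, and independent of $m$ by Eq.~\eqref{step}. On the diagonal, both terms equal the same Kramers polarization modulo 2, so this integer is even. We call it $-2s$. The same relation then holds for $u_m$. Iterating it in Eq.~\eqref{count} gives $|N_L-(2s/\ell+2C\beta)L|\le\kappa$ whenever $\ell$ divides $L$, which proves Eq.~\eqref{label}. Relations of this type between filling and transported charge are familiar \cite{Thouless,DAZ,BBDF}. The new information is that the label $C$ carries the $Z_2$ index.

Let us discuss how the index can be measured. By Eq.~\eqref{var}, the number of atoms in a window has variance at most $2t/\Delta$, whatever its length. Take one image at $\beta$ and another at $\beta'$, count the atoms regardless of spin, and divide the difference by $2(\beta'-\beta)L$. By Eq.~\eqref{streda}, the result is $C$, with a root-mean-square error $O(1/L|\beta'-\beta|)$. The static potential $v$ must be the same in both images, but the laser phases need not be reproduced.

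In a periodic background, one value of $\beta$ is often enough. If $\beta$ is irrational, Eq.~\eqref{label} determines $C$ uniquely from $\rho$. If $\beta\ell=p/q$ in lowest terms with $q$ even, then $q\ell\rho/2=qs+pC$ with $p$ odd, so that
\begin{equation}
\nu=q\ell\rho/2\pmod 2 .\label{even}
\end{equation}
This special case is the counterpart, for the pump, of the constraint of Ref.~\cite{WHL}. For $\ell=1$ and $\beta=1/6$, it gives $\nu=1$ at $\rho=1/3$ and $\nu=0$ at $\rho=2/3$. These are the values found in Ref.~\cite{Mei} at $\gamma=U=0$. They now follow for every $\gamma$ and $U$ at which our assumption holds, even if the gap has closed and reopened on the way.

For $\ell=1$ and even $q$, a single image suffices. Let $w$ be a multiple of $q$, and form
\begin{equation}
\hat r=\frac{q}{2w}\sum_{|m|<w}\Big(1-\frac{|m|}{w}\Big)n_m .
\end{equation}
The mean density has period $q$, and the triangular profile is an average of windows of length $w$. Thus $\langle\hat r\rangle=q\rho/2$ exactly, while Eq.~\eqref{var} gives $\mathrm{Var}\,\hat r\le q^2t/(2\Delta w^3)$. By Chebyshev's inequality, the integer nearest to $\hat r$ has parity $\nu$, except with probability
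\begin{equation}
p_{\text{err}}\le\frac{2q^2t}{\Delta w^3}.
\end{equation}
For $\beta=1/6$, an image of 47 sites ($w=24$) gives $p_{\text{err}}\le t/(192\Delta)$.

These results restrict the possible phase transitions. For irrational $\beta$, every insulator of our class with $\rho=2\beta$ is topological, and every one with rational $\rho$ is trivial. With a staggered potential ($\ell=2$), two such insulators of equal density have the same index if $\beta$ is irrational or has a denominator divisible by four. The transition described in Refs.~\cite{Goldman,Mei} escapes this rule: at $\beta=1/6$, the density $\rho=2/3$ admits both $(s,C)=(0,2)$ and $(1,-1)$. For odd $q$, the slope is needed in general. Indeed, at $\beta=1/3$ and $\gamma=U=v_m=0$, the lowest gap has $C=1$. Replacing $W_m(x,y)$ by $W_m(2x,2y)$ amounts to $\theta_{\up,\dn}\to-2\theta_{\up,\dn}$, which preserves the density but gives $C=-2$.

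The formula also applies to the interacting 2D model \cite{Goldman,Cocks}, on a cylinder of odd circumference $L_y$. We treat each ring as one site, and take
\begin{equation}
W_m=t\sum_n\big(e^{ix}c^\dagger_{m,n+1,\up}c_{m,n,\up}+e^{-iy}c^\dagger_{m,n+1,\dn}c_{m,n,\dn}\big)+\text{h.c.},
\end{equation}
which obeys Eq.~\eqref{swap}. Now $\beta$ is the spin-dependent flux per plaquette. The half cycle threads a flux $\pi L_y$ through the cylinder, so $\nu=1$ is the many-body criterion for the QSH phase used in Refs.~\cite{FK,WHL}. Under the same gap assumption, Eq.~\eqref{main} holds with $\rho$ the number of atoms per ring.

It remains to prove the continuity of $\mathcal P_m$. We set $m=0$ and drop this index. We use swap operators on two copies of the chain, an idea borrowed from order parameters for symmetry-protected phases \cite{Swap}. Let $D$ be the reduced density matrix on $\mathcal H_{>0}$, and let $g_j$ be the purity of the state on $\mathcal H_{>j}$. For a finite interval $I$, let $D_I$ be the reduced density matrix and $g(I)=\Tr D_I^2$. The matrix $D_I$ is determined by number-conserving local operators, so it is continuous on $\mathcal G$.

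The first step is to show that $G=\Tr(DADA^\dagger)$ is continuous on $\mathcal G$, for any fixed number-conserving $A$ supported in $(0,R_0]$. Take $I=(0,R]$ with $R>R_0$. Let $S_-$, $S_I$ and $S_+$ exchange the two copies to the left of $I$, on $I$, and to its right. Their product fixes $\Omega\otimes\Omega$, so that
\begin{equation}
\Tr(D_IAD_IA^\dagger)=\langle S_I(A\otimes A^\dagger)\rangle=\langle S_-(A\otimes A^\dagger)S_+\rangle .
\end{equation}
Likewise, $\langle S_-(A\otimes A^\dagger)\rangle=G$ and $\langle S_+\rangle=g_R$. The doubled chain has gap $\Delta$, so (B) gives, uniformly on $\mathcal G$,
\begin{align}
\Tr(D_IAD_IA^\dagger)&=G\,g_R+O(e^{-R/\xi}),\notag\\
g\big((j,k]\big)&=g_jg_k+O(e^{-(k-j)/\xi}).
\end{align}
The second line is the case $A=1$. With $I'=(R,2R]$, we can eliminate $g_R$:
\begin{equation}
G=\Tr(D_IAD_IA^\dagger)\sqrt{\frac{g(I\cup I')}{g(I)\,g(I')}}+O(e^{-R/\xi}).\label{local}
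\end{equation}
The error is uniform over states whose three interval purities exceed a fixed positive number. At a given state, (A) bounds all interval entropies by some $S$, so all interval purities are at least $e^{-S}$. For each $R$, the three purities then exceed $e^{-S}/2$ in a neighborhood of this state, where the first term of Eq.~\eqref{local} is continuous. Any discontinuity of $G$ at this state is therefore $O(e^{-R/\xi})$ for every large $R$, and must vanish.

The second step uses Kramers' theorem. Let $a$ be a local operator on the right half-line that changes the atom number by a definite amount, and set $D_a=aDa^\dagger/\langle a^\dagger a\rangle$. For a time-reversal invariant state, consider
\begin{equation}
Z=\Tr\big(D_a\Theta D_a\Theta^{-1}\big)=\frac{\Tr(DADA^\dagger)}{\langle a^\dagger a\rangle^2},\quad A=a^\dagger\tau(a).
\end{equation}
By the first step, $Z$ is continuous wherever $\langle a^\dagger a\rangle>0$. The matrix $D_a$ commutes with $X$. It thus splits into two blocks, of weights $z_\pm$, on which $\Theta^2=\pm1$. The first block contributes at most $z_+$ to $Z$. The second, with eigenvalues $\lambda_i$ and eigenvectors $e_i$, contributes $\sum_{ij}\lambda_i\lambda_j|\langle e_i|\Theta e_j\rangle|^2$. Its diagonal terms vanish by Kramers' theorem. For $i\ne j$ one has $\lambda_i\lambda_j\le(\lambda_i+\lambda_j)/4$, and each row and column of $|\langle e_i|\Theta e_j\rangle|^2$ sums to at most one. This block therefore contributes at most $z_-/2$. Using $z_++z_-=1$, we find
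\begin{equation}
e^{i\pi\mathcal P}\,\frac{\langle a^\dagger e^{i\pi X}a\rangle}{\langle a^\dagger a\rangle}=z_+-z_-\ge4Z-3 .
\end{equation}
On the open set where $Z>3/4$, the number $e^{-i\pi\mathcal P}$ is thus the phase of a continuous nonvanishing function.

Finally, every time-reversal invariant state belongs to such a set. Take the eigenvector $\psi=\Theta\psi$ introduced above, and an eigenvector $\eta$ of $X$ with $\langle\eta|D|\eta\rangle>0$. The operator $a_\infty=|\psi\rangle\langle\eta|$ has a definite charge and gives $Z=1$. By (A), $a_\infty\Omega$ is a norm limit of vectors $a\Omega$, with $a$ local on the right half-line. Keeping only the component of $a$ with the charge of $a_\infty$ projects $a\Omega$ onto the charge sector of $a_\infty\Omega$, and cannot worsen the approximation. Since $D_a$ depends continuously on $a\Omega$ in trace norm, some local $a$ gives $Z>3/4$. This completes the proof.

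To summarize, the $Z_2$ index of the state-dependent bichromatic lattice is the parity of an integer that can be read from the total density. This extends the detection scheme of Ref.~\cite{Mei} to interacting and disordered gases with arbitrary spin mixing, and removes the need for spin resolution. It also links density and $Z_2$ topology without the translation symmetry required in Ref.~\cite{WHL}. Our statements concern the bulk at zero temperature, and their use in a smooth trap relies on the local-density approximation. We have not determined where the gap is open at strong coupling, and commensurate phases whose gap closes under a rigid shift $\theta$ are not covered. Within these limits, the index can be obtained by counting atoms in two \emph{in situ} images, or in one image when the lattice is clean and $\beta$ has an even denominator.

\end{document}
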